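# Online Makespan Minimization on Unrelated Machines with I.I.D. Jobs: the Competitive Ratio is Θ(log log m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs drawn independently from an arbitrary distribution must be assigned online to $m$ unrelated machines. We give a polynomial-time algorithm whose expected makespan is $O(\log\log m)$ times the expected offline optimum, which is the best possible ratio. The algorithm needs only samples from the distribution. The previous bound was $O(\log m/\log\log m)$. A doubly logarithmic ratio was known for graph balancing, where each job has unit size and two permitted machines. We also determine how the ratio improves as jobs get smaller.

## 1. Introduction

There are $m\ge2$ machines. A *job* is a vector $p\in[0,\infty]^m$ with at least one finite entry. Placing it on machine $i$ adds $p_i$ to that machine's load. A sequence of $n$ jobs is drawn i.i.d. from a distribution $\mathcal D$, and each job must be placed irrevocably when it arrives. The algorithm knows $n$ and can draw its own samples from $\mathcal D$.

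Let ALG be the algorithm's makespan (maximum load), and let OPT be the minimum makespan of the realized jobs. We assume $0<\mathbb E\,\mathrm{OPT}<\infty$. The competitive ratio is the worst-case value of $\mathbb E\,\mathrm{ALG}/\mathbb E\,\mathrm{OPT}$.

### Previous results

- For adversarial arrivals the optimal ratio is $\Theta(\log m)$ [1, 3].
- Im, Kumar, Li, Petety and Purohit [10] give an $O(\log m/\log\log m)$-competitive algorithm for random-order arrivals, and hence for i.i.d. arrivals. To our knowledge this is the best previous bound for our problem, even when $\mathcal D$ is fully known. They also prove an $\Omega(\sqrt{\log m})$ lower bound for random order.
- A constant ratio is achievable when the optimum is $\Omega(\log m)$ times the largest job size [6, 8].
- In *graph balancing*, a job is a random edge of a base graph and adds 1 to one of its endpoints. The ratio is $\Omega(\log\log m)$ already on the complete graph [2]. Kenthapadi and Panigrahy [11] proved an upper bound that matches this on regular graphs. Bansal, Prabhu, Singla and Sundaram [4] recently obtained $O(\log\log m)$ on all graphs, by decomposing the graph into nearly biregular pieces.

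Doubly logarithmic ratios are also known when the algorithm is given machine weights fitted to the realized input [15]. As noted in [4], such weights do not concentrate enough to be inferred from $\mathcal D$.

### New results

Let $p_{\max}\in(0,\infty]$ be a known upper bound on the finite job sizes. One may always take $p_{\max}=\infty$. Put $\rho=\min\{1,\ p_{\max}/\mathbb E\,\mathrm{OPT}\}$.

**Theorem 1.** There is a randomized online algorithm, using polynomial time and polynomially many samples, such that for every $\mathcal D$ and $n$,
$$\mathbb E\,\mathrm{ALG}\le O\big(\log(2+\rho\log m)\big)\cdot\mathbb E\,\mathrm{OPT}.$$
In particular, it is $O(\log\log m)$-competitive.

This covers arbitrary hypergraphs, restricted assignment and machine-dependent sizes. The bound is tight in both $m$ and $\rho$, even for graphs.

**Theorem 2.** There is a constant $c>0$ with the following property. For all large $m$ and all integers $1\le k\le c\log m$, there are an $n$ and a distribution on the edges of an $m$-vertex graph such that $\mathbb E\,\mathrm{OPT}=\Theta(k)$, while every online algorithm has
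$$\mathbb E\,\mathrm{ALG}=\Omega\Big(k\log\frac{\log m}{k}\Big).$$

Thus the additive $\log\log m$ loss on regular graphs [11] necessarily becomes multiplicative for general edge distributions. Section 7 shows that Theorem 1 fails if one job may load several machines at once.

### The method

On a general graph, the loads of different bins are dependent in ways that defeat layered induction. Kenthapadi and Panigrahy [11] handle this with witnesses in which different bins hold *disjoint* sets of balls. The probability of a fixed witness is bounded by a product, whatever the graph looks like. They then count the witnesses, and this count is where they use regularity.

A similar product appears in our analysis of the *offline optimum*. Our witness that OPT is small is a partition of the job types among the machines. The probability that a fixed witness works factors over the machines. There are far too many witnesses to count. However, if we use only partitions induced by prices, each machine has a unique smallest part that it can be left with, and a correlation inequality replaces the count (Lemma 3).

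The consequence is the following. If random *jobs* usually fit on the machines, then the *distribution* usually fits on machines with independent random capacities. Our algorithm tightens a machine's capacity as it fills, and we show that the capacities it produces are no worse than independent ones. The witness trees and cycle-producing edges of [11] appear in their original form in the proof of Theorem 2.

We borrow several other tools: effective sizes [7, 13], forest rounding [14], the lattice structure of prices [16], doubly exponential scales [2, 4], and routing a request by an LP in which it is exchangeable with other requests [12].

Besides LP duality, Hall's theorem and standard Chernoff and martingale facts, we use three published results.

- **Harris's inequality** [9]. For independent real random variables, an increasing event $A$ and a decreasing event $B$ satisfy $\Pr(A\cap B)\le\Pr(A)\Pr(B)$.
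- Offline makespan minimization on unrelated machines has a polynomial-time 2-approximation [14].
- Nondecreasing functions of distinct multinomial counts are negatively associated, so Chernoff bounds apply to their sums [5].

## 2. Price witnesses

Let $J$ be a finite set of job types, with *sizes* $a_{ij}\in(0,\infty]$ and *costs* $c_{ij}\in(0,\infty]$. A cost is finite exactly when the corresponding size is, and every type has a finite size on some machine.

A price vector $y\in(0,\infty)^m$ sends type $j$ to the machine minimizing $y_ic_{ij}$, with ties going to the smallest index. Let $R_i(y)$ be the set of types sent to $i$. These sets partition $J$, and they do not change when $y$ is scaled.

Let $(N_j)_{j\in J}$ be independent nonnegative random variables, and fix $\kappa>0$. For a set $R$ of types with finite size on $i$, define
$$L_i(R)=\sum_{j\in R}a_{ij}N_j,\qquad q_i(R)=\Pr\big(L_i(R)\le\kappa\big).$$

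**Lemma 3 (decoupling).** If $U_1,\dots,U_m$ are independent and uniform on $(0,1)$, then
$$\Pr\big(\exists y\ \forall i:\ L_i(R_i(y))\le\kappa\big)\ \le\ \Pr\big(\exists y\ \forall i:\ q_i(R_i(y))\ge U_i\big).$$

*Proof.* Take $U$ independent of $N$. Call $L_k(R)\le\kappa$ the *load test* of machine $k$ on $R$, and call $q_k(R)\ge U_k$ its *uniform test*. A test that is passed on $R$ is passed on every subset of $R$.

Let $H_i$ be the event that, for some $y$, every machine $k\le i$ passes its uniform test on $R_k(y)$ and every machine $k>i$ passes its load test on $R_k(y)$. It suffices to prove $\Pr(H_{i-1})\le\Pr(H_i)$ for each $i$.

Condition on $U_1,\dots,U_{i-1}$ throughout. Machines other than $i$ take the same tests in $H_{i-1}$ and $H_i$. Define
$$\mathcal F=\{R_i(y):\ \text{every }k\ne i\text{ passes its test on }R_k(y)\}.$$
This finite family is a function of $N$, and it can only shrink when $N$ increases.

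*If $\mathcal F$ is nonempty, it has a least member.* Suppose that all $k\ne i$ pass at both $y$ and $y'$. Scale so that $y_i=y_i'$, and let $z$ be the coordinatewise minimum of $y$ and $y'$. If $z_k=y_k$ then $R_k(z)\subseteq R_k(y)$, because the price of $k$ is unchanged and no other price has risen. The same holds for $y'$. Hence all $k\ne i$ pass at $z$, and $R_i(z)\subseteq R_i(y)\cap R_i(y')$. Since $\mathcal F$ is finite, the claim follows.

Call the least member $R^*$, leaving it undefined if $\mathcal F$ is empty. Machine $i$ passes a test on some member of $\mathcal F$ exactly when it passes on $R^*$. Therefore
$$\Pr(H_{i-1})=\sum_R\Pr\big(R^*=R,\ L_i(R)\le\kappa\big),\qquad \Pr(H_i)=\sum_R\Pr(R^*=R)\,q_i(R).$$

Fix $R$ and condition on $(N_j)_{j\notin R}$. This determines whether $R\in\mathcal F$, because $R_i(y)=R$ implies that the other machines receive only types outside $R$. If $R\in\mathcal F$, then $R^*=R$ holds exactly when no proper subset of $R$ lies in $\mathcal F$. That is an increasing event in $(N_j)_{j\in R}$.

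The event $L_i(R)\le\kappa$ is decreasing, and its conditional probability is $q_i(R)$. Applying Harris's inequality and averaging over the conditioning gives
$$\Pr\big(R^*=R,\ L_i(R)\le\kappa\big)\le\Pr(R^*=R)\,q_i(R).$$
Now sum over $R$. ∎

Little is lost by considering only price witnesses. Call the costs *generic* if $a_{ij}\le c_{ij}\le\frac32a_{ij}$ and the finite numbers $\ln c_{ij}$ are linearly independent over $\mathbb Q$. Generic costs always exist.

**Lemma 4.** Suppose the costs are generic and all finite sizes are at most 1. If a set of jobs of distinct types has a schedule of makespan at most 2, then some price vector schedules it with makespan at most 4.

*Proof.* For a fractional assignment $x$ of these jobs, put $C_i(x)=\sum_jc_{ij}x_{ij}$. Choose $x$ to minimize $\sum_iC_i(x)$ subject to $C_i(x)\le3$ for all $i$. This LP is feasible. By duality there are $\eta_i\ge0$ such that $x$ minimizes $\sum_i(1+\eta_i)C_i(x)$ over all fractional assignments.

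Put $y_i=1+\eta_i$, and call $(i,j)$ *tight* if $i$ minimizes $y_ic_{ij}$. Then $x$ is supported on tight pairs. The tight pairs form a forest on machines and jobs. Indeed, multiplying the price equalities around a cycle would cancel the $y_i$ and contradict genericity.

Root each tree at a machine. Multiply each $y_i$ by $(1-\gamma)^{\mathrm{depth}(i)}$, where $\gamma>0$ is small enough that every job still goes to a formerly tight machine. A job with two or more tight machines now goes to one of its children.

So machine $i$ receives at most its parent job, together with the jobs whose only tight machine is $i$. The parent job has size at most 1. The others have $x_{ij}=1$, so their total size is at most 3. ∎

## 3. From random jobs to random capacities

Fix a threshold $T$ with $0<T\le np_{\max}$, and put
$$\delta=\Pr(\mathrm{OPT}>T),\qquad b=\min\{1,\ 2p_{\max}/T\}.$$

**Rounding.** A job $p$ is *huge* if $\min_ip_i>T$. A job that is not huge gets the rounded sizes
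$$a_i=\frac{\max\{1,\lceil np_i/T\rceil\}}{n}\ \text{ if }p_i\le T,\qquad a_i=\infty\ \text{ otherwise}.$$
Thus $p_i/T\le a_i\le p_i/T+1/n$ whenever $a_i$ is finite. A huge job gets the dummy sizes $(1/n,\dots,1/n)$.

There are finitely many rounded types $j$. Write $a_{ij}$ for their sizes and $\mu_j$ for their probabilities. All finite rounded sizes lie in $(0,b]$. Fractional assignments never use a pair of infinite size.

**Stages.** For integers $s\ge0$, define
$$\theta_s=\frac{2^s}{b},\qquad \beta_s(a)=\frac{e^{\theta_sa}-1}{\theta_s},\qquad r_s=e^{-12\theta_s},\qquad \pi_s=\prod_{u<s}r_u .$$
The *effective size* $\beta_s(a)$ increases with $s$. Also $\theta_s\ge1$, and $\pi_s\le r_{s-1}=e^{-6\theta_s}$ for $s\ge1$.

A vector $\mathbf s\in\mathbb Z_{\ge0}^m$ is *good* if some fractional assignment $x$ of the rounded types satisfies
$$n\sum_j\mu_j\,x_{ij}\,\beta_{s_i}(a_{ij})\le128\qquad\text{for all }i.\tag{1}$$
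Lowering a coordinate of a good vector leaves it good.

Let $G=(G_1,\dots,G_m)$ have independent coordinates with $\Pr(G_i\ge s)=\pi_s$. This section proves the following.

**Proposition 5.** $\Pr(G\text{ is not good})\le2\delta+2\Pr(\mathrm{Poi}(n/4)>n)$.

We first convert tail probabilities into bounds on effective size.

**Lemma 6.** Let $L=\sum_ja_jN_j$ be a finite sum, where $a_j\in(0,b]$ and the $N_j\sim\mathrm{Poi}(\lambda_j)$ are independent. Let $q=\Pr(L\le4)$.

(a) $\sum_j\lambda_j\beta_0(a_j)\le16+4\ln(1/q)$.

(b) If $1-q\le e^{-6\theta_s}$, then $\sum_j\lambda_j\beta_s(a_j)\le6$.

*Proof.* (a) Since $1-e^{-a}\ge a/2$ on $[0,1]$, we have $q\le e^4\,\mathbb Ee^{-L}\le e^{4-\mathbb EL/2}$. Hence $\mathbb EL\le8+2\ln(1/q)$. Also $\beta_0(a_j)\le2a_j$, because $\theta_0a_j\le1$.

(b) View $L$ as the value at time 1 of a compound Poisson process. Mark the first time the process exceeds 4, then the first time it has gained more than 4 since that mark, and so on. The gain from one mark to the next is at most 5, so $L>5h$ forces at least $h$ marks by time 1. The strong Markov property gives $\Pr(L>5h)\le(1-q)^h$. With $\theta=\theta_s\ge1$, it follows that
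$$\mathbb Ee^{\theta L}\le\sum_{h\ge0}e^{5\theta(h+1)}e^{-6\theta h}\le2e^{5\theta}\le e^{6\theta}.$$
The left side equals $\exp\big(\theta\sum_j\lambda_j\beta_s(a_j)\big)$. ∎

*Proof of Proposition 5.* Split each rounded type $j$ into $Q$ copies. Give each copy an independent Poisson count of mean $n\mu_j/(4Q)$. Treat the copies as distinct types and fix generic costs for them.

The resulting random instance consists of $\mathrm{Poi}(n/4)$ i.i.d. rounded jobs. When that number is at most $n$, we may couple the instance with a prefix of the real input. If also $\mathrm{OPT}\le T$, its optimal makespan in rounded sizes is at most $1+n\cdot\frac1n=2$. The probability that some copy occurs twice is at most $n^2/Q$.

Let $E$ be the event that some $y$ satisfies $q_i(R_i(y))\ge U_i$ for all $i$, where $\kappa=4$. Lemmas 3 and 4 give
$$\Pr(E^c)\le\delta+\Pr(\mathrm{Poi}(n/4)>n)+n^2/Q.\tag{2}$$
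On $E$, choose the first such partition $(R_1,\dots,R_m)$ in a fixed ordering of the finitely many partitions. Realize $G$ by setting $G_i=\max\{s:1-U_i\le\pi_s\}$.

We claim that $\mathbf s$ is good whenever $\Pr(E\mid G=\mathbf s)\ge\frac12$. Let $x_{ij}$ be the expected fraction of the copies of $j$ that lie in $R_i$, conditional on $E$ and $G=\mathbf s$. This is a fractional assignment. The left side of (1) is four times the conditional expectation of
$$\Lambda_i=\sum_{j'\in R_i}\lambda_{j'}\,\beta_{s_i}(a_{ij'}),$$
where $\lambda_{j'}$ is the Poisson mean of copy $j'$. There are two cases.

- If $s_i\ge1$, then $1-q_i(R_i)\le1-U_i\le\pi_{s_i}\le e^{-6\theta_{s_i}}$. Lemma 6(b) gives $\Lambda_i\le6$.
- If $s_i=0$, Lemma 6(a) gives $\Lambda_i\le16+4\ln(1/U_i)$. We have $\mathbb E[\ln(1/U_i)\mid G=\mathbf s]\le1/(1-\pi_1)\le2$. Conditioning further on $E$ at most doubles this. So the conditional mean of $\Lambda_i$ is at most 32.

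This proves the claim. Consequently $\Pr(G\text{ is not good})\le2\Pr(E^c)$. The left side does not depend on $Q$, so we may let $Q\to\infty$ in (2). ∎

## 4. The algorithm for a given threshold

Put $B=1024$, $W=B+12$ and $K=mn\lceil\ln(2mn)\rceil$. We have not optimized constants. Let $S$ be the least positive integer with $\theta_S\ge\ln(2m)$. Then
$$S=O(\log(2+b\log m)),\qquad \beta_s(a)\le2m\quad\text{for }s<S,\ a\le b.\tag{3}$$

The algorithm runs in *phases*. Each machine has a stage $s_i$ and a counter $\ell_i$, both set to zero when a phase begins. An arriving job is handled as follows.

1. Draw $K-1$ fresh samples from $\mathcal D$ and insert the real job at a uniformly random position. Round all $K$ jobs, obtaining sizes $a_{ik}$ for $k\le K$.
2. By a deterministic procedure that sees only this list and $\mathbf s$, find a fractional assignment $x$ of the list such that
$$\frac nK\sum_{k=1}^Kx_{ik}\,\beta_{s_i}(a_{ik})\le256\qquad\text{for all }i.\tag{4}$$
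If there is none, place the job on its fastest machine and *abort* the phase.
3. Otherwise, let $k$ be the position of the real job. Choose machine $i$ with probability $x_{ik}$, place the job there, and add $a_{ik}$ to $\ell_i$.
4. If now $\ell_i\ge W$, reset $\ell_i$ to zero and increase $s_i$ by one. If $s_i$ has reached $S$, abort the phase.

After an abort, a new phase begins with the next job. A huge job goes through these steps with its dummy sizes, but it is physically placed on its fastest machine.

A machine receives rounded load less than $W+1$ in each stage. So in one phase, the jobs that are not huge add at most
$$T\big(S(W+1)+1\big)\tag{5}$$
to the load of any machine. It remains to show that aborts are infrequent.

Given the past, the list in Step 1 is i.i.d., and the position of the real job is uniform and independent of the list. Let $X_i$ be the amount added to $\ell_i$ in Step 3, with $X_i=0$ if nothing is added. Averaging over the position and using (4) gives
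$$\mathbb E[\beta_{s_i}(X_i)\mid\text{past}]\le256/n.\tag{6}$$

The next lemma says that the stages behave no worse than independent variables. It uses only (6) and the fact that each job affects one machine. Let $\mathbf s^{\rm end}$ be the stage vector when a phase ends, either by aborting or by running out of jobs.

**Lemma 7.** For every nondecreasing $f:\mathbb Z_{\ge0}^m\to[0,1]$,
$$\mathbb Ef(\mathbf s^{\rm end})\le\mathbb Ef(G)+\Pr(\mathrm{Poi}(4n)<n).$$

*Proof.* For the analysis, let the jobs of the phase arrive at the successive points of an independent Poisson process of rate $4n$. Freeze the state when the phase ends. A phase has at most $n$ jobs, so it ends by time 1 except with probability at most $\Pr(\mathrm{Poi}(4n)<n)$.

At time $t\in[0,1]$, put
$$h_i=\min\Big\{1,\ \exp\big(\theta_{s_i}(\ell_i-W+B(1-t))\big)\Big\}.$$
Given the state, define independent variables $Z_1,\dots,Z_m$ as follows. Start at $s_i$ and advance to $s_i+1$ with probability $h_i$. From each later value $u$, advance to $u+1$ with probability $r_u$. Let $Z_i$ be the value at the first failure to advance.

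Let $\Phi(t)$ be the expectation of $f(Z)$ given the state at time $t$. Initially $h_i=r_0$, so $\Phi(0)=\mathbb Ef(G)$. Also $\Phi(1)\ge f(\mathbf s(1))$. It therefore suffices to show that $\Phi$ is a supermartingale.

For fixed $\mathbf s$, the function $\Phi$ is affine in each $h_i$, with slope $D_i\in[0,1]$. Between arrivals $\Phi$ is Lipschitz in $t$, and for almost every $t$ its derivative is
$$-B\sum_{i:\,h_i<1}D_ih_i\theta_{s_i}.\tag{7}$$

Suppose an arrival adds $a$ to $\ell_i$. Only the law of $Z_i$ changes. We claim that the new law is stochastically at most the old law with $h_i$ replaced by $h_i'=\min\{1,h_ie^{\theta_{s_i}a}\}$.

If the stage does not change, these two laws are equal. If it does change, then $\ell_i+a\ge W$, so $h_i'=1$. The new variable starts at $s_i+1$ and first advances with probability at most $e^{-\theta_{s_i+1}(W-B)}=r_{s_i+1}$. This proves the claim.

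Hence the arrival increases $\Phi$ by at most $D_i(h_i'-h_i)$. This is zero if $h_i=1$, and at most $D_ih_i\theta_{s_i}\beta_{s_i}(a)$ otherwise. By (6), arrivals increase $\Phi$ at expected rate at most
$$4n\cdot\frac{256}{n}\sum_{i:\,h_i<1}D_ih_i\theta_{s_i}.$$
This is cancelled by (7). Since $\Phi$ is bounded and arrivals have bounded rate, $\Phi$ is a supermartingale. ∎

**Proposition 8.** Conditional on everything before it begins, a phase aborts with probability at most $2\delta+e^{-n/2}+m^{-5}$.

*Proof.* Call $\mathbf s$ *unsafe* if it is not good or some $s_i\ge S$. The indicator of being unsafe is nondecreasing. By Lemma 7 and Proposition 5, the vector $\mathbf s^{\rm end}$ is unsafe with probability at most
$$2\delta+2\Pr(\mathrm{Poi}(n/4)>n)+m\pi_S+\Pr(\mathrm{Poi}(4n)<n).$$
Here $\pi_S\le(2m)^{-6}$. Exponential Markov inequalities bound the two Poisson probabilities by $e^{3n/4}4^{-n-1}$ and $4^{n-1}e^{-3n}$. Each is at most $\frac14e^{-n/2}$.

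The only other way to abort is for (4) to be infeasible at a safe vector. Fix a safe vector, and assign each job in the list according to a solution of (1). By (3), the sum in (4) then consists of independent terms in $[0,2m]$, and its mean is at most $128K/n$. By a Chernoff bound, it exceeds $256K/n$ with probability at most
$$\exp\Big(-\frac{128K}{6mn}\Big)\le(2mn)^{-21}.$$
Take a union bound over the $m$ machines and at most $n$ steps. Finally, $m(2m)^{-6}+(2mn)^{-20}\le m^{-5}$. ∎

## 5. Proof of Theorem 1

Let $\tau=\min\{t\ge0:\Pr(\mathrm{OPT}>t)\le\frac1{16}\}$. Then $\Pr(\mathrm{OPT}\ge\tau)\ge\frac1{16}$, so $\tau\le16\,\mathbb E\,\mathrm{OPT}$. Also $\tau\le np_{\max}$.

**A threshold $T\ge\tau$.** By Proposition 8, each phase aborts with probability at most $\frac18+e^{-1/2}+\frac1{32}<\frac45$. So the expected number of phases is at most 5. By (3) and (5), the jobs that are not huge contribute $O(\varphi(T))$ to the expected makespan, where
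$$\varphi(T)=T\ln\big(e+\min\{1,2p_{\max}/T\}\ln(2m)\big).$$
If $T=0$, we simply place every job on its fastest machine, and the same bound holds with $\varphi(0)=0$.

For the huge jobs, let $v_t$ be the smallest size of job $t$. With probability at least $\frac{15}{16}$ no job is huge. By independence,
$$\mathbb E\,\mathrm{OPT}\ \ge\ \sum_t\mathbb E\big[v_t\,\mathbf 1\{t\text{ is the only huge job}\}\big]\ \ge\ \tfrac{15}{16}\sum_t\mathbb E\big[v_t\,\mathbf 1\{v_t>T\}\big].$$
So every fixed $T$ with $\tau\le T\le np_{\max}$ gives
$$\mathbb E\,\mathrm{ALG}=O\big(\varphi(T)+\mathbb E\,\mathrm{OPT}\big).\tag{8}$$

**Choosing $T$ from samples.** Before any job arrives, sample $d=\lceil128\ln(2n)\rceil$ instances of $n$ jobs each. Run the 2-approximation of [14] on each, and let $\bar V$ be the average of the resulting makespans. Set $T=\min\{32\bar V,\ np_{\max}\}$. Then $\mathbb ET\le64\,\mathbb E\,\mathrm{OPT}$.

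We have $T\ge\tau$ whenever at least $d/32$ of the sampled instances have optimum at least $\tau$. A Chernoff bound gives $\Pr(T<\tau)\le e^{-d/128}\le1/n$.

If $T<\tau$, every job is still placed on a machine where its size is at most $\max\{T,v_t\}\le\tau+\mathrm{OPT}$. Since $T$ is independent of the input, this event contributes at most $\frac1n\cdot n(\tau+\mathbb E\,\mathrm{OPT})\le17\,\mathbb E\,\mathrm{OPT}$ to $\mathbb E\,\mathrm{ALG}$.

For each $u\ge0$ the function $T\ln(e+u/T)$ is concave and increasing in $T$. Hence $\varphi$ is concave and increasing too. Jensen's inequality gives
$$\mathbb E\varphi(T)\le\varphi(64\,\mathbb E\,\mathrm{OPT})=O\big(\log(2+\rho\log m)\big)\,\mathbb E\,\mathrm{OPT}.$$
Together with (8), this proves the stated bound.

Each arrival requires $K-1$ samples and one LP with $mK$ variables. Rounding the coefficients $\beta_s(a)$ up to rationals, within a factor $1.01$, preserves (6) and changes only the constant in the last Chernoff bound of Proposition 8. So the algorithm runs in polynomial time. ∎

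## 6. Proof of Theorem 2

We superimpose unbalanced bipartite graphs, of the kind studied in [4, 11], on a common left side. Logarithms in this section are base 2.

**The instance.** Put
$$g=\log m,\qquad z=3+\lceil3(\log g)/k\rceil,\qquad x_h=2^{-z2^{h-1}}\quad(h\ge1).$$
Then $x_{h+1}=x_h^2$, $x_1\le\frac18$ and $x_1^k\le g^{-3}$.

Let $H$ be the largest integer with $x_H^{9k}\ge m^{-1/4}$. Then $2^H=\Theta(g/(k+\log g))$, which is $\Omega(\sqrt{g/k})$. For small $c$ and large $m$ we therefore have
$$H\ge1,\qquad H=\Omega(\log(g/k)),\qquad kH\le g.$$

Take $M=\lfloor m/2\rfloor$ *left* vertices and disjoint *pools* $P_1,\dots,P_H$ of sizes $M_h=\lceil Mx_h^{9k}\rceil$. Then $m^{3/4}/3\le M_h\le2Mx_h^{9k}$, so the pools fit among the remaining vertices. All other vertices are isolated.

A job chooses a *class* $h\le H$ with probability proportional to $x_h$. It is then the edge joining a uniform left vertex to an independent uniform vertex of $P_h$. Let $n=\lceil kM\sum_{h\le H}x_h\rceil$. The expected number of class-$h$ jobs at a given left vertex lies in $[kx_h,2kx_h]$.

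**Every online algorithm reaches load $kH$.** Cut an initial part of the input into consecutive windows of lengths $w_h=\lceil x_hn\rceil\ge k$, for $h=1,\dots,H$. These lengths sum to at most $n$. Say that a left vertex is *hit* in window $h$ if at least $k$ class-$h$ jobs of that window are incident to it.

The number of such jobs is binomial, with $w_h$ trials and success probability at least $\sigma=kx_h^2/w_h$. So a vertex is hit with probability at least
$$\binom{w_h}{k}\sigma^k(1-\sigma)^{w_h}\ge x_h^{2k}e^{-2kx_h^2}\ge2x_h^{3k}.$$

Let $A_h$ be the set of left vertices with load at least $kh$ after window $h$, so that $|A_0|=M$. Suppose $|A_{h-1}|\ge Mx_h^{4k}$. Window $h$ is independent of $A_{h-1}$. By negative association, at least $Mx_h^{7k}$ vertices of $A_{h-1}$ are hit, except with probability $e^{-\Omega(m^{3/4})}$.

Unless some vertex has load at least $kH$ by the end of the window, the pool $P_h$ holds at most
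$$kHM_h\le2gMx_h^{9k}\le Mx_h^{8k}$$
jobs. Every hit vertex of $A_{h-1}$ that sends no job to $P_h$ belongs to $A_h$. Hence
$$|A_h|\ge M(x_h^{7k}-x_h^{8k})\ge Mx_h^{8k}=Mx_{h+1}^{4k}.$$

By induction, with probability $1-o(1)$ either some vertex reaches load $kH$ along the way or $A_H\ne\emptyset$. In both cases $\mathrm{ALG}\ge kH$.

The step $h=1$ applies to offline schedules too, because $A_0$ is fixed. So $\mathbb E\,\mathrm{OPT}\ge(1-o(1))k$.

**The offline optimum is $O(k)$.** Let each left vertex keep up to $12k$ of its jobs, preferring higher classes and breaking ties by arrival time. Call the other jobs *leftovers*, and let $Y_h$ be the number of class-$h$ leftovers.

A class-$h$ job is left over only if its left vertex has at least $12k$ other jobs of class at least $h$. The expected number of such jobs is at most $4kx_h$. So this has probability at most $(ex_h/3)^{12k}\le x_h^{12k}$, and
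$$\mathbb EY_h\le2kMx_h^{12k}\le2g^{-8}M_h.$$

Let $D$ be the largest number of jobs at a left vertex, and put $\Delta=6g$. Each left vertex has at most $k$ jobs in expectation, so $\Pr(D\ge u)\le m2^{-u}$ for $u\ge\Delta$. Together with Markov's inequality, this shows that with probability $1-O(g^{-6})$,
$$D\le\Delta\quad\text{and}\quad Y_h\le\frac{M_h}{8\Delta}\ \text{ for all }h.$$

Condition on classes and left endpoints for which these bounds hold. The pool endpoints are still independent and uniform. We now apply the two steps of [11] to the multigraph of leftovers.

*There is no large witness tree.* Call two left vertices adjacent if they have leftovers with a common pool endpoint. A component with at least $t=\lceil3g\rceil$ left vertices contains a tree on $t$ left vertices under this adjacency. There are at most $4^{t-1}$ ordered shapes and $M$ choices of root.

Build the tree from the root outward. A new child is specified by a leftover at its parent, in at most $\Delta$ ways, and by a leftover of the same class $h$ at a new left vertex, in at most $Y_h$ ways. The second leftover has not been used before, so the two pool endpoints agree with conditional probability $1/M_h$. Thus such a tree exists with probability at most $M4^{t-1}8^{-(t-1)}\le m^{-2}$.

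*There are few cycle-producing edges.* Fix a set of $a\le t$ left vertices, and expose the pool endpoints of its at most $a\Delta$ leftovers one at a time. Each repeats an earlier endpoint with probability at most $3a\Delta m^{-3/4}$. So the probability of $3a$ or more repeats is at most
$$\big(3a^2\Delta^2m^{-3/4}\big)^{3a}\le m^{-2a}.$$
A union bound over all such sets gives total failure probability $O(1/m)$.

Outside these events, every connected subgraph of leftovers with $a$ left vertices and $a'$ pool vertices has at most $a'+3a$ edges. By Hall's theorem, the leftovers can then be assigned with at most 3 per vertex.

Hence $\mathrm{OPT}\le12k+3$ with probability $1-O(g^{-6})$. Since $\mathrm{OPT}\le D$ always,
$$\mathbb E\,\mathrm{OPT}\le12k+3+O(\Delta g^{-6})+\mathbb E[D\,\mathbf 1\{D>\Delta\}]=O(k).\qquad∎$$

## 7. Jobs that load several machines

In generalized load balancing, each option for a job is a vector of loads. Theorem 1 does not extend to this setting.

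**Proposition 9.** With known i.i.d. jobs whose options are vectors in $\{0,1\}^m$, every online algorithm has competitive ratio $\Omega(\log m/\log\log m)$.

*Proof.* There are $n$ jobs, with types uniform in $[2n^2]$. The machines are the sequences in $[2n^2]^n$, so $n=\Theta(\log m/\log\log m)$. Other values of $m$ are handled by adding unused machines.

A job of type $v$ chooses a set $X\ni v$ of at most $n$ types. It adds one unit to every sequence that has an entry in $X$ and whose last such entry is $v$.

Offline, let all jobs choose the set of realized types. Each machine is then loaded by jobs of at most one type. So $\mathbb E\,\mathrm{OPT}\le1+\binom n2/(2n^2)\le2$.

Online, consider the machine indexed by the realized sequence. A job loads this machine whenever no later type falls in its chosen set. This has probability at least $1-n\cdot n/(2n^2)=\frac12$. So $\mathbb E\,\mathrm{ALG}\ge n/2$. ∎

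We leave open whether Theorem 1 holds for independent jobs that are not identically distributed.
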